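\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{One-Sided Projections as Module Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blecher, Smith, and Zarikian \cite{BSZ} found several conditions, each of which forces an idempotent linear map on a $C^*$-algebra to be left multiplication by a projection in the multiplier algebra. We give a short elementary proof of their theorem. The two difficult conditions are treated together: each yields the same pair of norm inequalities, and these inequalities show at once that the range and kernel of the map are right ideals. The argument also applies to Hilbert $C^*$-modules and to operator algebras with a contractive approximate identity. In the latter case it answers a question raised in \cite{BSZ}.
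\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to give a simple proof of the following result of Blecher, Smith, and Zarikian (\cite{BSZ}, Theorem 1.1):

\begin{theorem} \label{main}
For an idempotent linear map $P$ of a $C^*$-algebra $\mathcal{A}$ into itself, these six conditions are equivalent:
\begin{itemize}
\item[(i)] $P$ is left multiplication by an orthogonal projection $e \in M(\mathcal{A})$,
\item[(ii)] $\left\| \begin{bmatrix} Px \\ x - Px \end{bmatrix} \right\| = \|x\|$ for every $x \in \mathcal{A}$,
\item[(iii)] $\left\| \begin{bmatrix} Px \\ y \end{bmatrix} \right\| \leq \left\| \begin{bmatrix} x \\ y \end{bmatrix} \right\|$ for every $x, y \in \mathcal{A}$,
\item[(iv)] $\left\| \begin{bmatrix} Px & y - Py \end{bmatrix} \right\| = \max\{\|Px\|, \|y - Py\|\}$ for every $x, y \in \mathcal{A}$,
\item[(v)] $(Px)^*Px \leq x^*x$ for every $x \in \mathcal{A}$,
\item[(vi)] $(Px)^*(y - Py) = 0$ for every $x, y \in \mathcal{A}$.
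\end{itemize}
\end{theorem}

Here $\mathcal{A}$ need not be unital, $P$ is not assumed to be bounded, and $M(\mathcal{A})$ is the multiplier algebra. Columns and rows are normed by
\[
\left\| \begin{bmatrix} x \\ y \end{bmatrix} \right\|^2 = \|x^*x + y^*y\|
\quad \text{and} \quad
\left\| \begin{bmatrix} x & y \end{bmatrix} \right\|^2 = \|xx^* + yy^*\|.
\]
In the terminology of Blecher, Effros, and Zarikian \cite{BEZ}, an idempotent linear map on an operator space is a \emph{left $M$-projection} if it satisfies (ii). It is a \emph{complete left $M$-projection} if the map taking $x$ to the column in (ii) is a complete isometry. On a $C^*$-algebra, this stronger property was shown in \cite{BEZ} to be equivalent to (i).

The substance of Theorem \ref{main} is that (ii) and (iv) each imply (i). In \cite{BSZ} these implications have unrelated proofs, both passing through the second dual. The first uses Sinclair's description of Hermitian operators, the innerness of derivations of von Neumann algebras, and the description of classical $M$-projections. It also requires the solution of the equation $ax + xb + cxd = 0$, which is obtained from a lemma of Chatterjee and Smith and the Glimm-Halpern reduction theory (the authors note that Dixmier's approximation theorem could be used instead). The second is a block matrix analysis showing that $P(1)$ is a projection. We know of no other proofs in the literature.

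We replace both arguments by the two lemmas of Section \ref{Section:module}, which show directly that $P$ is a contractive right module map. Theorem \ref{main} is deduced in Section \ref{Section:proof}. Only states, approximate identities, and the continuous functional calculus are needed, and the second dual does not appear. Section \ref{Section:further}, which is not needed for Theorem \ref{main}, records two extensions given by the same proof.

Several of the ingredients have a history. The use of vectors at which an operator attains its norm in the universal representation comes from Section 6 of \cite{BSZ}, where it is credited to Zarikian's thesis. In particular, in the case of condition (iv), our Lemma \ref{inequalities}(b) is a variant of Lemmas 6.1--6.3 there. Inequality (b) itself is the strong Birkhoff-James orthogonality of Aramba\v{s}i\'{c} and Raji\'{c} \cite{AR}. Comparing a first order term with a second order one, as in Lemma \ref{module}, is a device familiar from the usual proof of Tomiyama's theorem on projections of norm one. The passage from a contractive module map to (v) is Paschke's argument (\cite{Pas}, Theorem 2.8), and the passage from (v) to (vi) is a known criterion for orthogonality (see the start of Section 2 of \cite{WZ}). What appears to be new is the proof of (b) from (ii), and the observation that (a) and (b) together force the module property. All of these steps are proved below. References to \cite{BSZ} follow the numbering of the March 2002 preprint.

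\section{Two Norm Inequalities and the Module Property} \label{Section:module}

From now on $\mathcal{A} \neq \{0\}$ is a $C^*$-algebra, acting on a Hilbert space $\mathfrak{H}$ in its universal representation (see \cite{Ped}). Every state is then a vector state, so for each positive $h \in \mathcal{A}$ there is a unit vector $\xi$ with $\langle h\xi, \xi \rangle = \|h\|$. We shall also use the fact that for $x \in B(\mathfrak{H})$ and a unit vector $\xi$,
\begin{equation} \label{peak}
\|x\xi\| = \|x\| \quad \Longrightarrow \quad x^*x\xi = \|x\|^2\xi.
\end{equation}
This holds because $d = \|x\|^2 1 - x^*x$ is positive and $\|d^{1/2}\xi\|^2 = \langle d\xi, \xi \rangle = 0$.

In this section $X$ is a linear subspace of $\mathcal{A}$, and $P : X \to X$ is an idempotent linear map with range $Y$ and kernel $Z$. For Theorem \ref{main} the reader may take $X = \mathcal{A}$. Conditions (ii) and (iv), imposed on $X$, say respectively that
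\begin{align}
\|y^*y + z^*z\| &= \|y + z\|^2 && (y \in Y,\ z \in Z), \label{col} \\
\|yy^* + zz^*\| &= \max\{\|y\|^2, \|z\|^2\} && (y \in Y,\ z \in Z). \label{row}
\end{align}
Each of these is symmetric in $Y$ and $Z$.

\begin{lemma} \label{inequalities}
Suppose that \eqref{col} or \eqref{row} holds. Then for $y \in Y$ and $z \in Z$,
\begin{itemize}
\item[(a)] $\|y + z\|^2 \leq \|y\|^2 + \|z\|^2$,
\item[(b)] $\|y\| \leq \|y + za\|$ for every $a \in B(\mathfrak{H})$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume \eqref{col}. Then (a) is the triangle inequality for $y^*y + z^*z$. For (b), put $m = \|y^*y + z^*z\|$ and choose a unit vector $\xi$ with $\|y\xi\|^2 + \|z\xi\|^2 = m$. If $|\lambda| = 1$, then $\|y \pm \lambda z\|^2 = m$ by \eqref{col}, while
\[
\|(y + \lambda z)\xi\|^2 + \|(y - \lambda z)\xi\|^2 = 2m
\]
by the parallelogram law. So $y + \lambda z$ attains its norm at $\xi$, and \eqref{peak} gives
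\[
(y^*y + z^*z)\xi + \lambda\, y^*z\xi + \overline{\lambda}\, z^*y\xi = m\xi \qquad (|\lambda| = 1).
\]
Comparing coefficients of $\overline{\lambda}$, we find that $z^*y\xi = 0$. Hence $y\xi \perp za\xi$, and
\[
\|y + za\|^2 \geq \|y\xi\|^2 = m - \|z\xi\|^2 \geq \|y\|^2 - \|z\|^2.
\]
The inequality between the outer terms holds for all $z \in Z$ and $a \in B(\mathfrak{H})$. Replacing $z$ by $tz$ and $a$ by $a/t$, and letting $t \downarrow 0$, we obtain (b).

Now assume \eqref{row}. We may suppose that $y, z \neq 0$, and we put $y_1 = y/\|y\|$ and $z_1 = z/\|z\|$. The row $\begin{bmatrix} y_1 & z_1 \end{bmatrix}$ has norm one, and multiplying it by the scalar column with entries $\|y\|$ and $\|z\|$ gives (a). For (b), choose a unit vector $\eta$ with $\|y_1^*\eta\| = 1$. Since $y_1y_1^* + z_1z_1^* \leq 1$, we have $z^*\eta = 0$. Thus $\|(y + za)^*\eta\| = \|y^*\eta\| = \|y\|$, which proves (b).
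\end{proof}

\begin{lemma} \label{module}
Suppose that \eqref{col} or \eqref{row} holds. Then $P$ is contractive, and $P(xa) = (Px)a$ for every $x \in X$ and every $a \in B(\mathfrak{H})$ such that $Xa \subset X$.
\end{lemma}

\begin{proof}
Contractivity is (b) with $a = 1$. Suppose that $Xa \subset X$. Given $z \in Z$, write $za = y + w$ with $y \in Y$ and $w \in Z$. For $t > 0$, using first (b) and then (a),
\[
\|y\|^2 \leq \|y - tza\|^2 = \|(1 - t)y - tw\|^2 \leq (1 - t)^2\|y\|^2 + t^2\|w\|^2.
\]
Thus $2\|y\|^2 \leq t(\|y\|^2 + \|w\|^2)$ for all $t > 0$, and so $y = 0$. This shows that $Za \subset Z$. By symmetry $Ya \subset Y$, and therefore $P$ commutes with right multiplication by $a$.
\end{proof}

\section{Left $M$-Projections on $C^*$-Algebras} \label{Section:proof}

We now prove Theorem \ref{main}, keeping the notation above with $X = \mathcal{A}$. Since $\mathcal{A}$ acts faithfully and nondegenerately, $M(\mathcal{A})$ is the set of $b \in B(\mathfrak{H})$ with $b\mathcal{A} \subset \mathcal{A}$ and $\mathcal{A}b \subset \mathcal{A}$. Also, a contractive approximate identity $(u_\alpha)$ for $\mathcal{A}$ converges strongly to $1$.

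\begin{proof}[Proof of Theorem \ref{main}]
(i) $\Rightarrow$ (ii), (iii), (iv). Condition (ii) follows from the identity $x^*ex + x^*(1 - e)x = x^*x$, and (iii) from $x^*ex \leq x^*x$. Condition (iv) holds because the operator $exx^*e + (1 - e)yy^*(1 - e)$ is the direct sum of its two terms.

(ii) or (iv) $\Rightarrow$ (v). Let $x \in \mathcal{A}$ and $\epsilon > 0$, and put $a = (x^*x + \epsilon 1)^{-1/2} \in \mathcal{A} + \mathbb{C}1$. By Lemma \ref{module},
\[
\|(Px)a\| = \|P(xa)\| \leq \|xa\| \leq 1.
\]
Hence $(Px)^*Px \leq a^{-2} = x^*x + \epsilon 1$. Let $\epsilon \downarrow 0$.

(iii) $\Rightarrow$ (v). We may suppose that $\|x\| \leq 1$. Put $c = (1 - x^*x)^{1/2} \in \mathcal{A} + \mathbb{C}1$. Then $u_\alpha c \in \mathcal{A}$ and $x^*x + (u_\alpha c)^*(u_\alpha c) \leq 1$, so (iii) gives
\[
\|(Px)\xi\|^2 + \|u_\alpha c\xi\|^2 \leq \|\xi\|^2 \qquad (\xi \in \mathfrak{H}).
\]
In the limit, $\|(Px)\xi\|^2 \leq \|\xi\|^2 - \|c\xi\|^2 = \|x\xi\|^2$.

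(v) $\Rightarrow$ (vi). Let $y \in Y$, $z \in Z$, and $\xi \in \mathfrak{H}$. Applying (v) to $y + \lambda z$ gives $\|y\xi\| \leq \|y\xi + \lambda z\xi\|$ for all $\lambda \in \mathbb{C}$, so that $y\xi \perp z\xi$. Thus $\langle y^*z\xi, \xi \rangle = 0$ for all $\xi$, and $y^*z = 0$ by polarization.

(vi) $\Rightarrow$ (i). Let $e$ be the orthogonal projection onto the closed span of $Y\mathfrak{H}$. Then $ey = y$ for $y \in Y$, and $ez = 0$ for $z \in Z$ by (vi). Hence $Px = ex$ for all $x \in \mathcal{A}$. In particular $e\mathcal{A} \subset \mathcal{A}$, and taking adjoints gives $\mathcal{A}e \subset \mathcal{A}$. So $e \in M(\mathcal{A})$.
\end{proof}

\section{Operator Algebras and Hilbert $C^*$-Modules} \label{Section:further}

Section \ref{Section:module} did not require $X$ to be self-adjoint, and we now take advantage of this. Note that if $Px = ex$ on $X$ for an orthogonal projection $e \in B(\mathfrak{H})$, then $P$ is a complete left $M$-projection. Indeed, the column in (ii) is then $vx$, where $v : \mathfrak{H} \to \mathfrak{H} \oplus \mathfrak{H}$ is the isometry $\xi \mapsto (e\xi, \xi - e\xi)$.

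Just before Corollary 6.8 of \cite{BSZ}, the authors ask whether (ii) characterizes the complete left $M$-projections on non-self-adjoint operator algebras. That corollary gives the result for algebras with a contractive approximate identity, provided that (ii) is also assumed for $2 \times 2$ matrices. The matrix hypothesis can be dropped. (The case of (iv) below is Corollary 6.5 of \cite{BSZ}.)

\begin{corollary} \label{opalg}
Let $\mathcal{B}$ be an operator algebra with a contractive approximate identity. An idempotent linear map $P$ on $\mathcal{B}$ which satisfies {\rm (ii)} or {\rm (iv)} is a complete left $M$-projection.
\end{corollary}

\begin{proof}
Regard $X = \mathcal{B}$ as a subalgebra of a $C^*$-algebra $\mathcal{A}$, and let $(u_\alpha)$ be a contractive approximate identity for $\mathcal{B}$. By Lemma \ref{module}, $\|Pu_\alpha\| \leq 1$ and $(Pu_\alpha)x = P(u_\alpha x) \to Px$ for $x \in \mathcal{B}$. So any weak operator cluster point $e$ of $(Pu_\alpha)$ is a contraction with $Px = ex$ on $\mathcal{B}$. In particular $e(Pu_\alpha) = P^2u_\alpha = Pu_\alpha$, whence $e^2 = e$. Being a contractive idempotent, $e$ is an orthogonal projection.
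\end{proof}

A TRO is a closed subspace $X$ of a $C^*$-algebra such that $XX^*X \subset X$. Every Hilbert $C^*$-module is a TRO inside its linking algebra. The next result was proved in \cite{BSZ}, Corollary 6.7, under the assumption that (iv) holds on $M_n(X)$ for every $n$.

\begin{corollary} \label{TRO}
An idempotent linear map $P$ on a TRO $X$ which satisfies {\rm (ii)} or {\rm (iv)} is a complete left $M$-projection.
\end{corollary}

\begin{proof}
For $x \in X$ and $\epsilon > 0$, the operator $a = (x^*x + \epsilon 1)^{-1/2}$ is a norm limit of polynomials in $x^*x$, and so $Xa \subset X$. The arguments of Section \ref{Section:proof} therefore give in turn (v), (vi), and an orthogonal projection $e \in B(\mathfrak{H})$ with $Px = ex$ on $X$.
\end{proof}

\begin{remark}
Lemma \ref{module} holds in every operator space, but its module assertion says nothing when few operators $a$ satisfy $Xa \subset X$. By Remarks 4.6 and 6.6 of \cite{BSZ}, neither {\rm (ii)} nor {\rm (iv)} implies that $P$ is a complete left $M$-projection in that generality.
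\end{remark}

\end{document}
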